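\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{example}{Example}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[1]{\langle#1\rangle}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\veps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Lip}{Lip}
\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}
\title{Compact perturbations without invariant subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

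\begin{abstract}
Let $T$ be a Hilbert space operator which, modulo the compact operators, has an infinite Jordan chain and a reducing eigenvector at some point of the outer boundary of its essential spectrum. We prove that $T$ has a compact perturbation without invariant subspaces if and only if its essential spectrum is connected and all its Fredholm indices vanish. Every operator acquires such a point when a translate of an arbitrarily small weighted shift of infinite multiplicity is added to it as a direct summand. In particular, if $W$ is any injective compact unilateral weighted shift, then $W\oplus W\oplus\cdots$ has compact perturbations of arbitrarily small norm which are quasinilpotent and have no invariant subspaces.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{Invariant Subspace Problem} now has a negative answer on Hilbert space. The first counterexamples, due to Enflo \cite{E87} and Read \cite{R85,R97}, act on non-reflexive Banach spaces. A Hilbert space example appeared in the recent preprint \cite{C26}, and its method, the coupled-block construction, was carried over to $L^p$ by Mathur and Gupta \cite{MG26}. Badea \cite{B26a,B26b} made the example quasinilpotent, and found such examples arbitrarily close to every infinite amplification of a nilpotent matrix. Throughout, an invariant subspace is understood to be closed and non-trivial.

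Perturbations have long been a way of testing the problem. Tcaciuc \cite{T19} characterized the quasinilpotent operators that have invariant subspaces by the spectra of their rank-one perturbations. By work of Popov and Tcaciuc \cite{PT13,T20}, an invariant subspace of infinite dimension and codimension can always be \emph{created} by a small perturbation of rank one. We study the opposite question: when can all invariant subspaces be \emph{destroyed} by a compact perturbation? Equivalently, which elements of the Calkin algebra lift to an operator without invariant subspaces?

Three obstructions are classical. The first is a disconnected essential spectrum. The second is a non-zero Fredholm index, which by the theorem of Apostol, Foia\c{s} and Voiculescu \cite{AFV73} occurs exactly when the operator or its adjoint is not quasitriangular. The third is polynomial compactness, by the theorem of Bernstein and Robinson \cite{BR66}, later extended by Lomonosov \cite{L73}. The constructions above do not say whether there are others, since they change the operator by a non-compact amount at every step. Approximation in norm is a much weaker requirement: one quasinilpotent counterexample already has a similarity orbit whose closure contains all nilpotent operators \cite[Chapter 8]{H89}.

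Our main result, Theorem \ref{main}, answers the question for all operators which satisfy a local condition at one boundary point of the essential spectrum. For these, the first two obstructions are the only ones. The condition can be forced by adding an arbitrarily small direct summand, so we obtain a criterion valid for every operator (Corollary \ref{stable}). We also obtain counterexamples which are compact perturbations of quasinilpotent weighted shifts. The essential norms of their powers can decay at any prescribed rate, so the Bernstein--Robinson theorem has no quantitative extension of this kind. Fast decay along a subsequence was obtained in \cite[Theorem A]{B26b}.

Section \ref{blocks} is finite dimensional. Its first lemma is a version of the step lemma of \cite{C26}, as presented in \cite{B26b,MG26}. We combine it with a theorem of Whitney to let the polynomial applied to a vector depend on that vector, in such a way that the resulting non-linear map has a Lipschitz constant independent of the dimension. In Section \ref{perturb} we place these blocks inside a given operator. The rest of that operator is controlled by long Jordan chains with small weights, which act as amplifiers in the spirit of Read's constructions. We end with two cases which our method leaves open.

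\section{Extensions of nilpotent blocks}\label{blocks}

All spaces are complex, and inner products are linear in the first variable. As in \cite{B26b}, a \emph{block} $(E,t)$ is a non-zero finite dimensional Hilbert space $E$ with a cyclic nilpotent operator $t$. If $d=\dim E$, then $\ran t^k=\ker t^{d-k}$ for $0\le k\le d$, and
\begin{equation}\label{order}
t^j\C[t]\xi=\ran t^{k+j}\qquad\text{whenever }\xi\in\ran t^k\setminus\ran t^{k+1}.
\end{equation}
Put $\I(t)=t^2\C[t]$. Each $A\in\I(t)$ equals $p(t)$ for a unique $p$ in the span of $z^2,\dots,z^{d-1}$, which we call \emph{the polynomial of $A$}. We fix positive numbers $c_1,c_2,\dots$, to be specified in Section \ref{perturb}, and call a block \emph{small} if $\norm{t^k}<c_k$ for all $k\ge1$.

For a finite dimensional Hilbert space $L$ we norm $E^M\oplus L$ by
$$
\norm{(\xi_1,\dots,\xi_M,l)}^2=\frac1M\sum_{i=1}^M\norm{\xi_i}^2+\norm{l}^2.
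$$
We identify $E$ isometrically with the subspace of vectors $(\xi,\dots,\xi,0)$. A block $(E^M\oplus L,s)$ is an \emph{$(M,\gamma)$-extension} of $(E,t)$ if
$$
\norm{s-t\oplus\dots\oplus t\oplus0}\le\gamma
$$
and there is a linear map $\Lambda:\I(t)^M\to\I(s)$ such that
$$
\norm{\Lambda(A_1,\dots,A_M)-A_1\oplus\dots\oplus A_M\oplus0}\le\gamma\max_i\norm{A_i}.
$$
If $t$ is small and $M$ and $\dim L$ are fixed, then $s$ is small as soon as $\gamma$ is small enough, since only finitely many powers are involved.

The algebra in the next proof is that of \cite{C26}; see \cite[Section 4]{MG26}. We are free to choose the norm on $L$, and this allows us to use roots of unity as multipliers.

\begin{lemma}\label{step}
For every $\gamma>0$, a small block $(E,t)$ has a small $(2,\gamma)$-extension $(E^2\oplus L,s)$ with the following property. If $\xi=(\xi_1,\xi_2,l)$ with $\xi_1\ne0$, and $u=(0,u_2,0)$, then there is $A\in\I(s)$ with $A\xi=u$ and $\ran A\subseteq\I(s)\xi$.
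\end{lemma}

\begin{proof}
Let $d=\dim E$ and $N=4d+2$. List the $N$-th roots of unity as $\zeta_0,\dots,\zeta_{N-1}$, with $\zeta_0=-1$ and $\zeta_{N-1}=1$. For $\kappa>0$ define commuting operators on $E^N$ by
$$
(Xv)_j=tv_j,\qquad (Yv)_j=\zeta_jtv_j+\kappa v_{j-1}\qquad(0\le j<N,\ v_{-1}=0).
$$
If the coordinates of $v$ of index less than $j$ vanish, then those of $(Y-\zeta_jX)v$ of index at most $j$ vanish. Hence $Y^N-X^N=\prod_j(Y-\zeta_jX)=0$, and so $Y^N=0$.

Let $e$ be cyclic for $t$ and let $v=(e,0,\dots,0)$. The last non-zero coordinate of $Y^jv$ has index $j$ and equals $\kappa^je$. Therefore the vectors $X^iY^jv$, $0\le i<d$, $0\le j<N$, form a basis. For $\epsilon>0$ define $s$ by
$$
sX^iY^jv=X^{i+1}Y^jv\quad(i<d-1),\qquad sX^{d-1}Y^jv=\epsilon Y^{j+1}v.
$$
Then $s$ is cyclic and nilpotent, $s^d=\epsilon Y$, and $s\to X$ as $\epsilon\to0$.

The coordinates of index $0$ and $N-1$ are our first and second copy of $E$. Let $L$ be the orthogonal sum of the others, each with an inner product in which $\norm{t}\le\beta$. Such inner products exist for every $\beta>0$, as $t$ is nilpotent. By choosing $\beta$, then $\kappa$, then $\epsilon$ small, we make $s$ as close as we wish to $t\oplus t\oplus0$, and $Y$ to $(-t)\oplus t\oplus0$. If the polynomial of $A_i$ is $z^2f_i$, put
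$$
\Lambda(A_1,A_2)=\tfrac12f_1(s)(Y^2-sY)+\tfrac12f_2(s)(Y^2+sY).
$$
This belongs to $\I(s)$ because $Y=s^d/\epsilon$. It is as close as we wish to $A_1\oplus A_2\oplus0$, uniformly for $\norm{A_i}\le1$. Thus we have a small $(2,\gamma)$-extension.

The coordinate of index $0$ vanishes on $\ran Y^d=\ran s^{d^2}$. Hence $\xi\in\ran s^k\setminus\ran s^{k+1}$ for some $k<d^2$. Also $Y^du=0$, so
$$
u\in\ker s^{d^2}=\ran s^{dN-d^2}\subseteq\ran s^{2k+2}.
$$
By (\ref{order}), $u=A\xi$ with $A\in s^{k+2}\C[s]$, and $\ran A\subseteq\ran s^{k+2}=\I(s)\xi$.
\end{proof}

A \emph{field} on a block $(E,t)$ is a compactly supported Lipschitz map $A:E\to\I(t)$. We write $\norm{A}_\infty=\sup_\xi\norm{A(\xi)}$ and
$$
\wh A(\xi)=A(\xi)\xi.
$$
The Lipschitz constant $\Lip\wh A$ can be much smaller than $\norm{A}_\infty$. Both quantities are almost preserved under extensions.

\begin{lemma}\label{transfer}
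Let $A$ be a field on $(E,t)$, let $M\ge1$, and let $r,\veps>0$. There is $\gamma>0$ such that every $(M,\gamma)$-extension of $(E,t)$ carries a field $A'$ with
$$
\norm{A'}_\infty\le\norm{A}_\infty+\veps,\qquad \Lip\wh{A'}\le\Lip\wh A+\veps,
$$
and such that, for $\norm{\xi}\le r$,
$$
A'(\xi)=\Lambda(A(\xi_1),\dots,A(\xi_M)),\qquad
\norm{\wh{A'}(\xi)-(\wh A(\xi_1),\dots,\wh A(\xi_M),0)}\le\veps.
$$
\end{lemma}

\begin{proof}
The map $F(\xi)=(\wh A(\xi_1),\dots,\wh A(\xi_M),0)$ is bounded by $\sup\norm{\wh A}$, and $\Lip F\le\Lip\wh A$. Let $\psi$ be a compactly supported function of $\norm{\xi}$ with values in $[0,1]$, equal to $1$ for $\norm{\xi}\le r$, and with $\Lip\psi\cdot\sup\norm{\wh A}\le\veps/2$. Put $A'(\xi)=\psi(\xi)\Lambda(A(\xi_1),\dots,A(\xi_M))$. Then
$$
\wh{A'}(\xi)=\psi(\xi)F(\xi)+\psi(\xi)\Delta(\xi)\xi,
$$
where $\Delta(\xi)=\Lambda(A(\xi_1),\dots,A(\xi_M))-A(\xi_1)\oplus\dots\oplus A(\xi_M)\oplus0$. We have $\norm{\Delta(\xi)}\le\gamma\norm{A}_\infty$ and, as $\Lambda$ is linear, $\Lip\Delta\le\gamma\sqrt M\Lip A$. The first term has Lipschitz constant at most $\Lip\wh A+\veps/2$. The supremum and the Lipschitz constant of the second are $O(\gamma)$, independently of $L$.
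\end{proof}

To produce fields we use Whitney's spectral theorem \cite{W48}, in its form for modules \cite[Chapter II, Theorem 1.3]{M66}.

\begin{theorem}[Whitney]\label{whitney}
Let $\Gamma$ be a closed cube in $\mathbb{R}^n$ and let $\mathcal M\subseteq C^1(\Gamma,\mathbb{R}^m)$ be a module over $C^1(\Gamma,\mathbb{R})$. Let $G\in C^1(\Gamma,\mathbb{R}^m)$. If at each point of $\Gamma$ some element of $\mathcal M$ has the same value and the same derivative as $G$, then $G$ lies in the $C^1$-closure of $\mathcal M$.
\end{theorem}

Let $\varphi(z)=\abs{z}^2/(1+\abs{z}^2)$. This function is smooth and $1$-Lipschitz on $\C$, takes values in $[0,1]$, and vanishes only at $0$, where its derivative also vanishes. For unit vectors $a,b\in E$ define a map of $E^M\oplus L$ into itself by
$$
F_M(\xi)=\bigl(0,\ \varphi(\ip{\xi_1,a})b,\ \dots,\ \varphi(\ip{\xi_{M-1},a})b,\ 0\bigr).
$$
It is $1$-Lipschitz and bounded by $1$.

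\begin{proposition}\label{newfield}
Let $(E,t)$ be a small block, $a,b\in E$ unit vectors, $M$ a power of $2$, and $r,\gamma>0$. Then $(E,t)$ has a small $(M,\gamma)$-extension carrying a field $A$ with $\Lip\wh A\le2$ and $\norm{\wh A(\xi)-F_M(\xi)}\le\gamma$ for $\norm{\xi}\le r$.
\end{proposition}

\begin{proof}
Write $\norm{F}_r$ for the sum of the supremum and the Lipschitz constant of a map $F$ on the ball of radius $r$. We claim that for all $r,\gamma$ there are a small $(M,\gamma)$-extension $(E',s)$ and a smooth map $A:E'\to\I(s)$ with $\norm{\wh A-F_M}_r\le\gamma$. The proposition follows by using the claim with radius $r+4$ and $\gamma\le1/2$, and multiplying $A$ by a $\frac14$-Lipschitz cut-off function.

For $M=1$ take $s=t$ and $A=0$. To pass from $M$ to $2M$, take $(E',s)$ and $A$ as in the claim, with radius $2r$ and with $\gamma_1$ much smaller than $\gamma$. Let $(E'',s')$ be the $(2,\gamma_2)$-extension of $(E',s)$ given by Lemma \ref{step}, and let $\Lambda'$ be its linear map. Composing the linear maps, we see that $(E'',s')$ is a small $(2M,\gamma)$-extension of $(E,t)$ if $\gamma_2$ is small. For $v=(\xi,\xi',l)\in E''$ we have
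$$
F_{2M}(v)=(F_M(\xi),F_M(\xi'),0)+G(v),\qquad G(v)=\varphi(\ip{\xi_M,a})u,
$$
where $u$ is the vector $(b,0,\dots,0)$ in the second copy of $E'$. The map $v\mapsto\Lambda'(A(\xi),A(\xi'))v$ differs from the first term by at most $\gamma_1+O(\gamma_2)$ in the norm $\norm{\cdot}_r$. We fix $\gamma_2$ so that this is less than $\gamma/2$.

It remains to approximate $G$. Regard $E''$ as a real vector space, and let $\Gamma$ be a cube containing the ball. Let $\mathcal M$ be the module of maps $v\mapsto B(v)v$, where $B:\Gamma\to\I(s')$ is of class $C^1$. Fix $v=(\xi,\xi',l)\in\Gamma$. If $\xi=0$, then $G$ and its derivative vanish at $v$. If $\xi\neq0$, Lemma \ref{step} gives $B_0\in\I(s')$ with $B_0v=u$, and a linear map $B_1:E''\to\I(s')$ with $B_1(h)v=-B_0h$. Then
$$
(B_0+B_1(h))(v+h)=u+O(\norm{h}^2).
$$
Multiplying by the scalar factor of $G$, we obtain an element of $\mathcal M$ which agrees with $G$ to first order at $v$. By Theorem \ref{whitney} there is $B$ with $\norm{\wh B-G}_r<\gamma/2$. We may take $B$ to be a polynomial in the real coordinates, since these are dense in $C^1$. The map $v\mapsto\Lambda'(A(\xi),A(\xi'))+B(v)$ proves the claim for $2M$.
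\end{proof}

\section{Removing the invariant subspaces by a compact perturbation}\label{perturb}

Let $H$ be a separable infinite dimensional Hilbert space. We write $P_D$ for the orthogonal projection onto a subspace $D$, and $f\otimes g$ for the operator $x\mapsto\ip{x,g}f$. The essential spectrum $\sigma_e(T)$ is the set of $z$ for which $T-z$ is not Fredholm. Its \emph{outer boundary} is the boundary of the unbounded component of its complement.

We call $\la$ a \emph{shift point} of $T\in\B(H)$ if there are weakly null sequences $(u_n)_n$ and $(v_{j,n})_n$, $j\ge0$, with $\norm{u_n}=\norm{v_{0,n}}=1$, such that in norm, as $n\to\infty$,
\begin{gather*}
(T-\la)u_n\to0,\qquad (T-\la)^*u_n\to0,\\
(T-\la)^*v_{0,n}\to0,\qquad (T-\la)^*v_{j+1,n}-v_{j,n}\to0\quad(j\ge0).
\end{gather*}
Compact perturbations of $T$ have the same shift points as $T$.

For the next three statements, fix a compact connected set $\Sigma\subset\C$ with $0$ on the boundary of the unbounded component $\Omega$ of $\C\setminus\Sigma$. Let $\NN$ be the class of operators $B$ such that $B-z$ is invertible for $z\notin\Sigma$ and is not semi-Fredholm for $z\in\Sigma$. When $\Sigma=\{0\}$ these are the quasinilpotent operators on infinite dimensional spaces. The direct sum of a member of $\NN$ and an operator with spectrum in $\Sigma$ is again in $\NN$. In a block triangular operator, adding or removing a finite dimensional nilpotent diagonal block changes neither the non-zero spectrum, nor the semi-Fredholm domain, nor the index.

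We need three known results. The first is from \cite{AFV74}, the second from \cite{A76} (see also \cite[Theorems 5.1 and 3.48]{H89}), and the third from \cite{V76}.

\begin{theorem}[Apostol, Foia\c{s}, Voiculescu]\label{known}
\
\begin{enumerate}
\item Every member of $\NN$ is a norm limit of nilpotent operators.
\item Suppose that $C-z$ is Fredholm of index $0$ for $z\notin\Sigma$ and is not semi-Fredholm for $z\in\Sigma$. If $\sigma(C)$ lies within distance $\delta>0$ of $\Sigma$, then $C+K\in\NN$ for some compact $K$ with $\norm{K}<2\delta$.
\item Let $\theta$ be a unital $*$-representation of $C^*(I,T)$ on a separable space which annihilates the compact operators of this algebra. For every $\veps>0$, the operator $T\oplus\theta(T)$ is unitarily equivalent to $T+K$ for some compact $K$ with $\norm{K}<\veps$.
\end{enumerate}
\end{theorem}

A \emph{chain matrix} is a strictly lower triangular matrix with no zero entry on the first subdiagonal. Its first basis vector is cyclic for it, and its last basis vector is cyclic for its adjoint. Every block has a chain matrix in some orthonormal basis.

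\begin{lemma}\label{exhaust}
Let $B\in\NN$, let $F$ be a finite set of vectors, and let $\veps>0$. There are a compact $K$ with $\norm{K}<\veps$ and non-zero finite dimensional subspaces $D\subseteq Z$ containing $F$ with the following properties. The operator $B+K$ maps each of $Z$ and $D^\perp$ into itself. Its restriction to $D^\perp$ is in $\NN$. Its restriction to $Z$ has a chain matrix in an orthonormal basis which begins with a basis of $D$.
\end{lemma}

\begin{proof}
We may assume that $F$ contains a non-zero vector. Take a nilpotent $N$ close to $B$. Let $D$ be the span of the sets $N^{*j}F$, and $Z$ the span of the spaces $N^jD$, $j\geq0$. The operator
$$
B'=N+(I-P_D)(B-N)(I-P_Z)
$$
is a finite rank perturbation of $B$, and $\norm{B'-B}\le2\norm{B-N}$. As $B'P_Z=NP_Z$ and $P_DB'=P_DN$, it maps $Z$ and $D^\perp$ into themselves and is nilpotent on $Z$. By upper semicontinuity of the spectrum, its compression to $Z^\perp$ has spectrum close to $\Sigma$. By Theorem \ref{known}(ii), a small compact perturbation acting in $Z^\perp$ brings this compression into $\NN$. Finally, choose orthonormal bases of $D$ and of $Z\ominus D$ which together make $B'|_Z$ strictly lower triangular, and replace the zero entries of the first subdiagonal by small non-zero numbers.
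\end{proof}

We say that unit vectors $x,y$ form a \emph{null pair} for $T$ if $\ip{T^jx,y}=0$ for all $j\ge0$. An operator has an invariant subspace if and only if it has a null pair. The next lemma is the only place where the position of $0$ in $\Sigma$ is used.

\begin{lemma}\label{link}
Let $\sigma(T)\subseteq\Sigma$, and let $H_0\perp Z$ be finite dimensional subspaces with $T^*H_0\subseteq H_0$ and $TZ\subseteq Z$. Suppose that $T^*|_{H_0}$ and $T|_Z$ are nilpotent, with cyclic unit vectors $e$ and $f$ respectively. Let $(g_i)$ be an orthonormal sequence in $\ker T\cap\ker T^*$, orthogonal to $H_0\oplus Z$. Given $\tau,\delta>0$, put
$$
T^{[k]}=T+\tau\Bigl(g_1\otimes e+\sum_{i=1}^{k-1}g_{i+1}\otimes g_i+f\otimes g_k\Bigr).
$$
Then there are $k$ and $\eta>0$ such that every null pair $x,y$ of every operator within distance $\eta$ of $T^{[k]}$ satisfies
$\min(\norm{P_{H_0}x},\norm{P_Zy})<\delta$.
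\end{lemma}

\begin{proof}
The operator $T^{[k]}$ is block triangular with respect to $H_0$, the span of $g_1,\dots,g_k$, and their orthogonal complement. Hence its spectrum lies in $\Sigma$. Choose a closed disc $\Delta\subset\Omega\cap\{\abs{z}<\tau\}$, and a closed, connected, unbounded subset of $\Omega$ containing $\Delta$. The resolvent of $T^{[k]}$ is bounded on this set. So, if $T'$ is close enough to $T^{[k]}$, the set lies in the unbounded component of the resolvent set of $T'$, where $\ip{(z-T')^{-1}x,y}=0$ for every null pair of $T'$. Consequently, if the lemma fails, for every $k$ there are unit vectors $x,y$, depending on $k$, with
\begin{equation}\label{bad}
\norm{P_{H_0}x}\ge\delta,\qquad\norm{P_Zy}\ge\delta,\qquad
\sup_{z\in\Delta}\abs{\ip{(z-T^{[k]})^{-1}x,y}}\le1.
\end{equation}

Write $x=x'+\sum_{i\le k}x_ig_i$ with $x'\perp g_1,\dots,g_k$. Decompose $y$ and $w=(z-T^{[k]})^{-1}x$ in the same way, and let $R(z)=(z-T)^{-1}$. Then
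$$
w'=R(z)x'+\tau w_kR(z)f,\qquad zw_1=\tau\ip{w',e}+x_1,
$$
and $zw_i=\tau w_{i-1}+x_i$ for $1<i\le k$. Since $R(z)f\in Z$, we have $\ip{w',e}=\ip{R(z)x',e}$. Define
$$
\alpha_k(z)=\ip{R(z)x',e}+\sum_{j=1}^k\frac{x_jz^{j-1}}{\tau^j},\qquad
\beta_k(z)=\tau\ip{R(z)f,y'}+\sum_{i=1}^k\overline{y_i}\Bigl(\frac z\tau\Bigr)^{k-i}.
$$
Solving the recursion gives
$$
w_i=\Bigl(\frac\tau z\Bigr)^i\alpha_k(z)-\frac1\tau\sum_{j=i+1}^kx_j\Bigl(\frac z\tau\Bigr)^{j-i-1}.
$$
The last sum is a convolution with a geometric sequence, so its $\ell^2$-norm in $i$ is bounded uniformly in $k$ and $z\in\Delta$. It follows that
$$
\ip{w,y}=(\tau/z)^k\alpha_k(z)\beta_k(z)+O(1)
$$
uniformly. By (\ref{bad}), $\alpha_k\beta_k\to0$ on $\Delta$.

The first terms of $\alpha_k$ and $\beta_k$ are polynomials in $1/z$ without constant term, and they depend only on $P_{H_0}x$ and $P_Zy$. The two sums are uniformly bounded on compact subsets of $\{\abs{z}<\tau\}$. Along a subsequence, $P_{H_0}x\to x_\infty\ne0$, $P_Zy\to y_\infty\ne0$, and $\alpha_k,\beta_k$ converge to holomorphic functions $\alpha,\beta$ on $\{0<\abs{z}<\tau\}$. Their principal parts at $0$ are
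$$
\sum_{j\ge0}\frac{\ip{x_\infty,T^{*j}e}}{z^{j+1}}\qquad\text{and}\qquad
\tau\sum_{j\ge0}\frac{\ip{T^jf,y_\infty}}{z^{j+1}}.
$$
Both are non-zero, since $e$ and $f$ are cyclic. But $\alpha\beta=0$ on $\Delta$, a contradiction.
\end{proof}

The Jordan chain at a shift point provides copies of all sufficiently small nilpotent matrices. The argument is the one used in Rota's model for operators \cite{Ro60}.

\begin{lemma}\label{quotient}
Suppose that $S^*v_0=0$, $\norm{v_0}=1$, and $S^*v_{j+1}=v_j$ for $j\ge0$. Put $c_j=2^{-j-1}/\norm{v_j}$. Let $q$ be a nilpotent operator on a finite dimensional Hilbert space $E$, with $\norm{q^j}\le c_j$ for $j\ge1$, and let $S'$ be the direct sum of $\dim E$ copies of $S$. Then there are a subspace $Q$ with $S'^*Q\subseteq Q$ and an invertible $\Phi:Q\to E$ such that $\norm{\Phi},\norm{\Phi^{-1}}\le2$ and $P_QS'|_Q=\Phi^{-1}q\Phi$.
\end{lemma}

\begin{proof}
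Regard $S'$ as the tensor product of $S$ and $I_E$, and define $\Psi\xi$ to be the tensor $\sum_jv_j\otimes q^{*j}\xi$. Then $S'^*\Psi=\Psi q^*$ and $\frac12\norm{\xi}\le\norm{\Psi\xi}\le\frac32\norm{\xi}$. Take $Q=\ran\Psi$ and $\Phi=\Psi^*|_Q$.
\end{proof}

We come to the main theorem.

\begin{theorem}\label{main}
Let $T\in\B(H)$ have a shift point on the outer boundary of $\sigma_e(T)$. Then the following are equivalent:
\begin{enumerate}
\item There is a compact operator $K$ such that $T+K$ has no invariant subspace.
\item $\sigma_e(T)$ is connected, and $T-z$ has index $0$ whenever it is semi-Fredholm.
\end{enumerate}
If these conditions hold and $\sigma(T)=\sigma_e(T)$, then $K$ can be chosen with arbitrarily small norm.
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii) Neither $T+K$ nor its adjoint has an eigenvalue, so $T+K-z$ is invertible whenever it is semi-Fredholm. Hence the indices vanish and $\sigma_e(T)=\sigma(T+K)$. This set is connected by the Riesz decomposition theorem.

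(ii)$\Rightarrow$(i) We may assume that the shift point is $0$. Let $\Sigma=\sigma_e(T)$. By Theorem \ref{known}(ii), a compact perturbation of $T$ lies in $\NN$, and $T$ itself does if $\sigma(T)=\Sigma$. So we assume $T\in\NN$ and look for $K$ with $\norm{K}<\veps$, where $0<\veps<1$.

The sequences in the definition of a shift point give vectors $u,v_0,v_1,\dots$ in an ultrapower of $H$. They generate a separable representation of $C^*(I,T)$, which annihilates the compact operators because the sequences are weakly null. Let $S$ be the image of $T$ in the infinite amplification of this representation. Then $\sigma(S)\subseteq\Sigma$, the space $\ker S\cap\ker S^*$ is infinite dimensional, and Lemma \ref{quotient} applies to $S$. Its constants $c_j$ are the ones used to define small blocks. By Theorem \ref{known}(iii), it suffices to perturb
$$
T_0=T\oplus S\oplus S\oplus\cdots
$$
by a compact operator of norm less than $\veps/2$. Fix a dense sequence $(h_i)$ in the space of $T_0$. The copies of $S$ will be used up in their natural order.

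\medskip
\noindent\emph{Step 1: the inductive data.}
We construct compact perturbations $T_n$ of $T_0$. The operator $T_n$ is the direct sum of the copies of $S$ not yet used and of an operator
$$
\begin{pmatrix}C_n&0\\ *&B_n\end{pmatrix}\quad\text{on }H_n\oplus H_n',
$$
where $\dim H_n<\infty$ and $B_n\in\NN$. We also construct small blocks $(E_n,t_n)$ and invertible maps $J_n:H_n\to E_n$ with $C_n=J_n^{-1}t_nJ_n$. The spaces $H_n$ and $E_n$ increase strictly, and $J_{n+1}$ is the orthogonal direct sum of $J_n$ and a map of $H_{n+1}\ominus H_n$ onto $E_{n+1}\ominus E_n$. Finally, we construct fields $A_n^1,\dots,A_n^n$ on $(E_n,t_n)$.

Let $\PP_n$ be the set of polynomials of all the operators $A_i^m(\xi)$, for $m\le i\le n$ and $\xi\in E_i$. It is a bounded subset of a finite dimensional space of polynomials vanishing at $0$. For unit vectors $x,y$ put
$$
x_n=J_nP_{H_n}x,\qquad y_n=(J_n^*)^{-1}P_{H_n}y,\qquad \nu_n^m=\ip{\wh{A_n^m}(x_n),y_n}.
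$$
As we go, we choose an orthonormal sequence $e_1,e_2,\dots$ such that each $E_n$ is spanned by an initial segment of it. We fix in advance pairs of indices $(i_n,j_n)$ with $i_n,j_n\le n+1$, in which each pair of positive integers occurs infinitely often.

To start, let $H_0=E_0$ be a line in $\ker S\cap\ker S^*$ in the first copy of $S$, with $t_0=0$ and $J_0=I$. Let $H_0'$ consist of the rest of this copy and the space of $T$.

The passage from $n$ to $n+1$ will produce subspaces $D_n,Q_n\subseteq H_{n+1}\ominus H_n$ and a number $0<\delta_n\le1/2$. Put $\veps_n=2^{-n}$. We shall arrange that, for $p\in\PP_n$ and $m\le n$,
\begin{gather}
\norm{p(t_{n+1})}\le\norm{p(t_n)}+\veps_n,\qquad
\norm{A_{n+1}^m}_\infty\le\norm{A_n^m}_\infty+\veps_n,\label{norms}\\
\Lip\wh{A_{n+1}^m}\le\Lip\wh{A_n^m}+\veps_n,\qquad \Lip\wh{A_{n+1}^{n+1}}\le2.\label{lips}
\end{gather}
In particular all these Lipschitz constants are at most $3$. Moreover, let $x,y$ be unit vectors with $\norm{P_{D_n}y}<\delta_n$, and put $\rho_n=\norm{P_{Q_n}x}\norm{P_{Q_n}y}$. With $a=e_{i_n}$ and $b=e_{j_n}$, we shall have
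\begin{gather}
\abs{\ip{p(t_{n+1})x_{n+1},y_{n+1}}-\ip{p(t_n)x_n,y_n}}\le4(\norm{p(t_n)}+1)\rho_n+\veps_n,\label{fixed}\\
\abs{\nu_{n+1}^m-\nu_n^m}\le12\rho_n+\veps_n,\label{old}\\
\abs{\nu_{n+1}^{n+1}-\varphi(\ip{x_n,a})\ip{b,y_n}}\le6\norm{P_{Q_n}y}+\veps_n.\label{new}
\end{gather}
The passage involves three compact perturbations, each of which can be made as small as we wish. We require the sum of the norms of all the perturbations to be less than $\veps/2$. Thus all the operators and compressions below have norm at most $\norm{T}+1$.

\medskip
\noindent\emph{Step 2: absorbing a part of $B_n$.}
Perturb $B_n$ as in Lemma \ref{exhaust}, taking for $F$ the projections of $h_1,\dots,h_n$ onto $H_n'$. We obtain subspaces $D_n\subseteq Z\subseteq H_n'$. Then apply Lemma \ref{link} to the whole operator, with the subspaces $H_n$ and $Z$. Here $e$ is the last vector of an orthonormal basis in which $C_n$ has a chain matrix, $f$ is the first basis vector of $Z$, and the $g_i$ are taken in the next copy of $S$. The numbers $\tau$ and $\delta=\delta_n$ are specified below.

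Call the resulting operator $\wt T$. We require the norms of all subsequent perturbations to have sum less than the number $\eta$ given by Lemma \ref{link}.

Let $G$ be the span of $g_1,\dots,g_k$ and let $\wt H=H_n\oplus G\oplus D_n$. Then $\wt T$ maps $\wt H^\perp$ into itself, and its compression $\wt C$ to $\wt H$ has a chain matrix. Let $C$ be the compression to $\wt H$ before Lemma \ref{link} was applied. Then $\norm{\wt C-C}\le\tau$, and for $p(0)=0$,
$$
\ip{p(C)P_{\wt H}x,y}=\ip{p(t_n)x_n,y_n}+\ip{p(C)P_{\wt H}x,P_{D_n}y}.
$$
We can therefore choose $\tau$ and $\delta_n$, in terms of $\PP_n$ and $\norm{T}$ only, so small that
\begin{equation}\label{absorb}
\abs{\ip{p(\wt C)P_{\wt H}x,y}-\ip{p(t_n)x_n,y_n}}\le\veps_n/2
\end{equation}
for $p\in\PP_n$ and all unit vectors $x,y$ with $\norm{P_{D_n}y}<\delta_n$.

For $0<\omega<1$ let $\wt E=E_n\oplus G\oplus D_n$ and $\wt J=J_n\oplus\operatorname{diag}(\omega,\omega^2,\dots)$, using the ordered basis of $G\oplus D_n$. As $\omega\to0$, the operator $\wt t=\wt J\wt C\wt J^{-1}$ tends to $t_n\oplus0$. So, for any $\gamma>0$ and all small $\omega$, the block $(\wt E,\wt t)$ is a small $(1,\gamma)$-extension of $(E_n,t_n)$. The map $\Lambda$ sends an operator with polynomial $p$ to $p(\wt t)$.

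Fix $\omega$ so small that $\norm{p(\wt t)}\le\norm{p(t_n)}+\veps_n/2$ on $\PP_n$, and that Lemma \ref{transfer} applies to each $A_n^m$, with radius $\norm{J_n}+1$ and error $\veps_n/2$. Denote the resulting fields by $\wt A^m$, and put $F^m(\xi)=\wt A^m(\xi)\xi$. Let
$$
\wt x=\wt JP_{\wt H}x,\qquad \wt y=(\wt J^*)^{-1}P_{\wt H}y.
$$
The first inner product in (\ref{absorb}) equals $\ip{p(\wt t)\wt x,\wt y}$. Since $\norm{\wt x}\le\norm{J_n}+1$, we have $\wt A^m(\wt x)=p(\wt t)$, where $p\in\PP_n$ is the polynomial of $A_n^m(x_n)$. Hence
\begin{equation}\label{absorb2}
\abs{\ip{F^m(\wt x),\wt y}-\nu_n^m}\le\veps_n/2.
\end{equation}
The vector $\wt y$ may be very large, but its norm is at most $\norm{\wt J^{-1}}$, which is now fixed.

\medskip
\noindent\emph{Step 3: extending the block.}
Choose $M$, a power of $2$, such that
\begin{equation}\label{M}
6M^{-1/2}\norm{\wt J^{-1}}\le\veps_n/4.
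\end{equation}
Apply Proposition \ref{newfield} to $(\wt E,\wt t)$ and $a,b$, with $r=\norm{\wt J}+2$ and with $\gamma$ to be specified. This gives the block $(E_{n+1},t_{n+1})$, where $E_{n+1}=\wt E^M\oplus L$, and the field $A_{n+1}^{n+1}$. For $m\le n$ let $A_{n+1}^m$ be obtained from $\wt A^m$ by Lemma \ref{transfer}, with the same $r$ and an error which tends to $0$ with $\gamma$.

The subspace $\wt E$ of $E_{n+1}$ reduces the operator $t'=\wt t\oplus\dots\oplus\wt t\oplus0$. Let $q$ be the restriction of $t'$ to $E_{n+1}\ominus\wt E$, so that $\norm{q^j}\le\norm{\wt t^{\,j}}<c_j$. Lemma \ref{quotient} gives a subspace $Q_n$ of the next few copies of $S$ and a map $\Phi:Q_n\to E_{n+1}\ominus\wt E$. Define
$$
H_{n+1}=\wt H\oplus Q_n,\qquad J_{n+1}=\wt J\oplus M^{-1/2}\Phi.
$$
The compression of $\wt T$ to $H_{n+1}$ is $J_{n+1}^{-1}t'J_{n+1}$. We put
$$
T_{n+1}=\wt T+J_{n+1}^{-1}(t_{n+1}-t')J_{n+1}P_{H_{n+1}}.
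$$
Let $H_{n+1}'$ consist of $H_n'\ominus D_n$ and of what remains of the copies of $S$ used in Steps 2 and 3. Then $T_{n+1}$ has the required form, with $B_{n+1}\in\NN$.

The norms of $J_{n+1}$ and $J_{n+1}^{-1}$ have bounds independent of $\gamma$ and $L$. Hence $\norm{T_{n+1}-\wt T}=O(\gamma)$. For small $\gamma$, (\ref{norms}) and (\ref{lips}) hold. In what follows, $o(1)$ denotes a quantity which tends to $0$ with $\gamma$, uniformly in $x$, $y$ and $p\in\PP_n$. We have $x_{n+1}=\wt x+\xi$ and $y_{n+1}=\wt y+\chi$, where $\xi,\chi\perp\wt E$ and
$$
\norm{\xi}\le2M^{-1/2}\norm{P_{Q_n}x},\qquad \norm{\chi}\le2M^{1/2}\norm{P_{Q_n}y}.
$$

First,
$$
\ip{p(t_{n+1})x_{n+1},y_{n+1}}=\ip{p(\wt t)\wt x,\wt y}+\ip{p(q)\xi,\chi}+o(1).
$$
Since $\norm{p(q)}\le\norm{p(\wt t)}$, this and (\ref{absorb}) give (\ref{fixed}) for small $\gamma$.

Next, the map $(\xi_1,\dots,\xi_M,l)\mapsto(F^m(\xi_1),\dots,F^m(\xi_M),0)$ is $3$-Lipschitz, and its value at $\wt x$ is $F^m(\wt x)\in\wt E$. By Lemma \ref{transfer} and (\ref{M}),
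$$
\abs{\nu_{n+1}^m-\ip{F^m(\wt x),\wt y}}\le3\norm{\xi}(\norm{\wt y}+\norm{\chi})+o(1)\le12\rho_n+\veps_n/4+o(1).
$$
Together with (\ref{absorb2}), this gives (\ref{old}).

Finally, $F_M(\wt x)$ differs from the vector $\varphi(\ip{x_n,a})b$ of $\wt E\subset E_{n+1}$ only in the first of its $M$ coordinates. Therefore
$$
\norm{F_M(x_{n+1})-\varphi(\ip{x_n,a})b}\le M^{-1/2}+\norm{\xi}\le3M^{-1/2}.
$$
Take the inner product with $y_{n+1}$ and use $\ip{b,y_{n+1}}=\ip{b,y_n}$. The left side of (\ref{new}) is then at most $3M^{-1/2}(\norm{\wt y}+\norm{\chi})+o(1)$, and (\ref{new}) follows from (\ref{M}). Fixing $\gamma$ small enough completes the induction.

\medskip
\noindent\emph{Step 4: the limit has no null pair.}
The operators $T_n$ converge in norm to a compact perturbation $T_\infty$ of $T_0$, with $\norm{T_\infty-T_0}<\veps/2$. Every copy of $S$ is eventually used, and for $i\le n$ the space $H_{n+1}$ contains the projection of $h_i$ onto $H_n\oplus H_n'$. Hence $P_{H_n}\to I$ strongly.

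Suppose that $x,y$ is a null pair for $T_\infty$. For large $n$ we have $\norm{P_{H_n}x}\ge1/2\ge\delta_n$, so Lemma \ref{link} gives $\norm{P_{D_n}y}<\delta_n$. Thus (\ref{fixed}), (\ref{old}) and (\ref{new}) hold for all large $n$. The spaces $Q_n$ are mutually orthogonal, so $\sum_n\rho_n<\infty$ and $\norm{P_{Q_n}y}\to0$.

We claim that $\nu_n^m\to0$ as $n\to\infty$, for each fixed $m$. Given a large $n$, let $p\in\PP_n$ be the polynomial of $A_n^m(x_n)$, so that $\nu_n^m=\ip{p(t_n)x_n,y_n}$. By (\ref{norms}), $\norm{p(t_k)}\le\norm{A_m^m}_\infty+1$ for all $k\ge n$. As $P_{H_k}T_kP_{H_k}\to T_\infty$ strongly,
$$
\ip{p(t_k)x_k,y_k}=\ip{p(P_{H_k}T_kP_{H_k})x,y}\longrightarrow\ip{p(T_\infty)x,y}=0.
$$
Summing (\ref{fixed}), we obtain
$$
\abs{\nu_n^m}\le\sum_{k\ge n}\bigl(4(\norm{A_m^m}_\infty+2)\rho_k+\veps_k\bigr),
$$
and the claim follows.

We can now sum (\ref{old}), whose constant does not depend on $m$. For large $m$,
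$$
\abs{\nu_m^m}\le\sum_{n\ge m}(12\rho_n+\veps_n).
$$
Hence $\nu_m^m\to0$. On the other hand, for fixed $i$ and $j$ the numbers $\ip{x_n,e_i}$ and $\ip{e_j,y_n}$ are eventually constant in $n$. Since $x_n$ and $y_n$ are non-zero for large $n$, we can choose $i,j$ so that both constants are non-zero. By (\ref{new}), $\nu_{n+1}^{n+1}$ tends to a non-zero limit along those $n$ for which $(i_n,j_n)=(i,j)$. This contradiction shows that $T_\infty$ has no invariant subspace.
\end{proof}

Conditions (i) and (ii) are unchanged by passing to adjoints, so the shift point may equally be one of $T^*$. Some hypothesis of this kind is needed: a nilpotent operator satisfies (ii), but not (i), by \cite{BR66}.

\begin{example}
Let $We_j=w_je_{j+1}$, $j\ge0$, be a weighted shift with $w_j>0$ and $w_j\to0$, and let
$$
V=W\oplus W\oplus\cdots.
$$
Then $V$ is quasinilpotent and $0$ is a shift point of $V$. Indeed, take $u_n=e_n$ in the first copy, and $v_{j,n}=e_j/(w_0\cdots w_{j-1})$ in the $n$-th copy.

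There are also examples of multiplicity one, such as the shift with weights
$$
w_0,\quad w_0,w_1,\quad w_0,w_1,w_2,\quad\dots
$$
It is a compact perturbation of a direct sum of truncations of $W$, so its essential spectrum is $\{0\}$. Having no eigenvalues, it is quasinilpotent. To see that $0$ is a shift point, take the $v_{j,n}$ at the beginning of the $n$-th group of weights and $u_n$ in its middle.
\end{example}

Quasinilpotent operators satisfy (ii), and we saw that $\sigma(T+K)=\sigma_e(T)$ when $T+K$ has no invariant subspace. This gives our first corollary.

\begin{corollary}\label{qn}
Let $T$ be quasinilpotent, and let $0$ be a shift point of $T$ or of $T^*$. For every $\veps>0$ there is a compact $K$ with $\norm{K}<\veps$ such that $T+K$ is quasinilpotent and has no invariant subspace. This applies to both shifts in the example.
\end{corollary}

If the weights decrease, then $\norm{V^k}=w_0\cdots w_{k-1}$, and we obtain the following.

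\begin{corollary}
For any positive numbers $a_1,a_2,\dots$ there is a quasinilpotent $T\in\B(H)$ without invariant subspaces such that the distance from $T^k$ to the compact operators is at most $a_k$ for every $k$.
\end{corollary}

The last corollary makes no assumption on the operator. Note that $\norm{V}$ can be as small as we like.

\begin{corollary}\label{stable}
Let $T\in\B(H)$, let $\la$ be any point of the outer boundary of $\sigma_e(T)$, and let $V$ be as in the example. Then $T\oplus(\la+V)$ has a compact perturbation without invariant subspaces if and only if $\sigma_e(T)$ is connected and $T-z$ has index $0$ whenever it is semi-Fredholm.
\end{corollary}

\begin{proof}
The direct sum has essential spectrum $\sigma_e(T)$, and $\la$ is a shift point of it. At points $z\ne\la$ it has the same semi-Fredholm behaviour as $T$. At $\la$ neither operator is semi-Fredholm, because the index would be $0$ by continuity, whereas $\la\in\sigma_e(T)$. Now apply Theorem \ref{main}.
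\end{proof}

\section{Open questions}

Theorem \ref{main} does not determine all the elements of the Calkin algebra that lift to an operator without invariant subspaces. In the quasinilpotent case there remains a gap between Corollary \ref{qn} and the Bernstein--Robinson theorem.

\medskip
{\bf Question 1:} Does every quasinilpotent operator with no compact power have a compact perturbation without invariant subspaces?
\medskip

A test case is the direct sum of infinitely many copies of the Volterra operator. It has no shift point, so Lemma \ref{quotient} is not available.

By Corollary \ref{stable}, if $T$ is self-adjoint with spectrum $[0,1]$, then $T\oplus V$ has a compact perturbation without invariant subspaces, however fast the weights of $V$ decrease. Our proof does not allow us to remove $V$, and so it leaves the following classical problem unsolved.

\medskip
{\bf Question 2:} Does every compact perturbation of a self-adjoint operator on a complex Hilbert space have an invariant subspace?
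\medskip

The answer is positive on real Hilbert spaces, by a theorem of Simoni\v{c} \cite{S96}. It is also positive for trace class perturbations, a case which Guo, Jiang, Wang and Zhu \cite{GJWZ26} recently extended to all subnormal operators.

\end{document}
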